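\documentclass[12pt,aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\begin{document}

\title{Unstable configurations for thick braneworlds in modified symmetric teleparallel gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thick branes in $f(Q)$ gravity have been regarded as stable on the basis of tensor perturbations and of minima of the differential configurational entropy (DCE). We test this in the scalar sector, for arbitrary $f$, arbitrary warp factor and every flat connection that shares the Poincar\'e and reflection symmetries of a brane. Wherever $f_Q$ varies, the reduced quadratic action contains a ghost, unless the connection obeys one first-order differential equation. In the usual coincident gauge, every nonlinear analytic $f$ with $f_Q>0$ makes the linearized equations ill posed next to the core of the kink. The limiting characteristic speeds depend only on the degree $n$ of the first nonlinear term of $f$, and not on its coefficient. For $n\geq3$ no connection of this class removes the instability. The four DCE minima reported for $f_1=Q+kQ^n$ and $f_2=Q+k_1Q^2+k_2Q^3$ have a ghost or are ill posed for every such connection. We also prove that the position Shannon entropy of the massless fermion decreases strictly with each coupling.
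\end{abstract}
\maketitle

\section{Introduction}

General relativity can be written in terms of curvature, of torsion or of non-metricity. The last formulation is the symmetric teleparallel equivalent of general relativity (STEGR), whose Lagrangian is the non-metricity scalar $Q$ \cite{NY}. Replacing $Q$ by a function $f(Q)$ gives a different theory \cite{BHK}, which has been widely applied to cosmology and compact objects.

Braneworlds offer another extension of gravity, in which our universe is a wall inside a warped bulk \cite{RS}. A scalar kink gives the wall a finite thickness \cite{DFGK,Gremm}, and in Einstein gravity such thick branes are linearly stable \cite{DFGK,KKS}. Their $f(Q)$ counterparts were built in Refs.~\cite{FZX,SMOA}. Fu, Zhao and Xie proved tensor stability and left the scalar perturbations as an open problem \cite{FZX}. Recent extensions also test stability in the tensor sector \cite{QT,LBA}.

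Moreira and Dong \cite{MD} approached the question with probabilistic tools. For the models $f_1=Q+kQ^n$ and $f_2=Q+k_1Q^2+k_2Q^3$, they identified the most stable branes with the minima of the DCE \cite{GS}. They also studied fermion localization numerically through Shannon entropy, a method since carried to other actions \cite{QB,cusc}. The DCE, however, is computed from the background energy density alone, and its relation to the dynamics of these branes has not been established.

Cosmology gives reason for caution. There $f(Q)$ gravity has additional scalar modes \cite{BHKP}, and each spatially flat branch is strongly coupled or has a ghost \cite{Gomes,Rao,BJK}. The branch analogous to the brane is a strongly coupled one, where the ghost is expected to lie among the modes missing from the linear spectrum \cite{BJK}. Those results do not decide the linear stability of a brane, whose background varies along a spacelike direction. Scalar perturbations of branes have been examined in the torsional theory $f(T)$ \cite{fT}. To our knowledge, the $f(Q)$ case is treated here for the first time.

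We replace the entropic criterion by an exact one. A single quadratic polynomial $\mathcal P(r)$, built from the background, controls the scalar sector. A ghost is present where $\mathcal P(0)\neq0$, and the equations are ill posed where $\mathcal P$ has a root outside $[0,\infty)$. For the branes of Ref.~\cite{MD}, this reverses the conclusion drawn from the DCE.

Section~\ref{s2} presents the background and the quadratic action. Section~\ref{s3} derives the stability criteria and applies them to $f_1$ and $f_2$. Section~\ref{s4} treats fermion localization and its information entropy, and Section~\ref{s5} collects our conclusions.

\section{Braneworld-$f(Q)$}\label{s2}

Let $\Gamma$ be a flat torsion-free connection. Let $D$ and $R$ be the Levi-Civita derivative and curvature scalar, and let $C^P{}_{MN}$ be the Levi-Civita connection minus $\Gamma$. The non-metricity scalar satisfies
\begin{equation}\label{Qdef}
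Q=R-D_M\mathsf w^M,\qquad \mathsf w^M=g^{PS}C^M{}_{PS}-g^{MP}C^S{}_{SP}.
\end{equation}
With the gravitational constant set to one, the action is
\begin{equation}
S=\frac12\int d^5x\sqrt{-g}\,\big[f(Q)-\partial_M\phi\,\partial^M\phi-2V(\phi)\big].
\end{equation}

\subsection{Kink solutions and their connection}

We take $\phi=\phi(y)$ and
\begin{equation}
ds^2=a^2\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad a=e^{A(y)},\qquad H=A',
\end{equation}
with signature $(-++++)$ and a prime denoting $\partial_y$.

A Poincar\'e-invariant torsion-free connection has components $\Gamma^y{}_{yy}=\gamma$, $\Gamma^y{}_{\mu\nu}=\gamma_1\eta_{\mu\nu}$ and $\Gamma^\mu{}_{\nu y}=\gamma_2\delta^\mu_\nu$, all depending on $y$ only. Flatness requires $\gamma_1'=(\gamma_2-\gamma)\gamma_1$ and $\gamma_2'=(\gamma-\gamma_2)\gamma_2$. Invariance under $y\to-y$ gives $\gamma_1(0)=\gamma_2(0)=0$, so both functions vanish identically. We therefore consider
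\begin{equation}\label{conn}
\Gamma^y{}_{yy}=\gamma(y),\qquad\text{all other components zero},
\end{equation}
which is flat for any smooth $\gamma$. No reflection symmetry is assumed from here on. The usual coincident gauge is $\gamma=0$, while a connection vanishing in conformal coordinates has $\gamma=-H$.

For every $\gamma$ we have $Q=12H^2$. With $F=f_Q$, the background equations are \cite{FZX}
\begin{equation}\label{bg}
24FH^2-f=\phi'^2-2V,\qquad \phi'^2=-3(FH)',\qquad \phi''+4H\phi'=V_\phi .
\end{equation}
Throughout, $f$, $V$ and the background are smooth, $F>0$ (so that the graviton is not a ghost), and $\phi'\neq0$. We abbreviate
\begin{gather}
\ell=\frac{F'}{F},\qquad c=a^4F',\qquad w=\frac{\phi'^2}{3F}=-H'-H\ell>0,\nonumber\\
b=4H+\gamma,\qquad G=\frac{\gamma}{H}-2,\qquad q=\frac b\ell .
\end{gather}
The perturbations are studied on intervals where $F'\neq0$. Since $F'=24f_{QQ}HH'$, neither $f_{QQ}$ nor $H$ vanishes there.

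\subsection{Quadratic action}

We use up the diffeomorphisms by keeping the connection unperturbed, so every metric component must be retained. The connection equation then follows from the metric and scalar equations by the Noether identity. Write
\begin{equation}
ds^2=\mathcal N^2dy^2+h_{\mu\nu}(dx^\mu+\mathcal N^\mu dy)(dx^\nu+\mathcal N^\nu dy).
\end{equation}
Let $n^M$, $K_{\mu\nu}$ and $R_h$ be the unit normal, extrinsic curvature and curvature scalar of the slices, and put $\mathcal K=K^2-K_{\mu\nu}K^{\mu\nu}$. Equations (\ref{Qdef}), (\ref{conn}) and the Gauss relation give
\begin{align}
\mathsf w^M&=-|g|^{-1}\partial_P(|g|g^{MP})+\gamma\,(g^{My}-\delta^M_yg^{yy}),\nonumber\\
Q&=R_h+\mathcal K-D_M\mathsf v^M,\qquad \mathsf v^M=\mathsf w^M+2n^MK+2h^{MN}\partial_N\ln\mathcal N .
\end{align}
The component $\mathsf v^y=-\partial_\mu\mathcal N^\mu/\mathcal N^2$ is exact. To first order,
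\[
\mathsf v^\mu=(\partial_y-\gamma)\mathcal N^\mu-|h|^{-1}\partial_\nu(|h|h^{\mu\nu}),
\]
and the divergence of the last term cancels $R_h$. Hence
\begin{equation}\label{dQ}
\delta Q=6H\,\delta K+b\,\partial_\mu\mathcal N^\mu .
\end{equation}

Now expand $f(Q)=F(y)Q-U(y)+\frac12f_{QQ}\delta Q^2+\dots$, where $U=FQ-f$ is evaluated on the background. We integrate by parts and introduce an auxiliary field $\Phi=f_{QQ}\delta Q$. Through second order, $S=\frac12\int L\,d^5x$ with
\begin{align}\label{Lfull}
L={}&\mathcal N\sqrt{-h}\,\big[F(R_h+\mathcal K)-U-\partial_M\phi\,\partial^M\phi-2V\big]\nonumber\\
&-\frac{F'\sqrt{-h}}{\mathcal N}\,\partial_\mu\mathcal N^\mu+a^4\Big(\Phi\,\delta Q-\frac{\Phi^2}{2f_{QQ}}\Big).
\end{align}

The scalar perturbations are
\begin{equation}
\mathcal N=1+\alpha,\quad \mathcal N^\mu=\partial^\mu B,\quad h_{\mu\nu}=a^2(e^{2\psi}\eta_{\mu\nu}+2\partial_\mu\partial_\nu E),\quad \delta\phi=\chi,
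\end{equation}
where derivative indices are raised with $\eta$ and $\Box=\partial^\mu\partial_\mu$. Define
\begin{equation}
u=\psi'-H\alpha,\qquad \epsilon=\Box E,\qquad \sigma=\Box(E'-B).
\end{equation}
Then $\delta K=4u+\sigma$ and $\partial_\mu\mathcal N^\mu=\epsilon'-\sigma$.

The first line of Eq.~(\ref{Lfull}) is invariant under $y$-dependent changes of the coordinates $x^\mu$. The background is a stationary point of this line by itself, since the linear part of the second line is a divergence. We may thus expand it at $E=0$ and afterwards replace $\Box B$ by $-\sigma$. At $E=0$, through second order,
\begin{align*}
R_h&=-6a^{-2}e^{-2\psi}\big[\Box\psi+(\partial\psi)^2\big],\\
\mathcal N^2\mathcal K&=12(H+\psi'-\partial B\cdot\partial\psi)^2-6(H+\psi')\Box B+(\Box B)^2-(\partial_\mu\partial_\nu B)^2 .
\end{align*}
The terms in $\psi\Box B$ cancel, and those quadratic in $B$ form a divergence. By Eqs.~(\ref{bg}), $a^4[16(12FH^2-\phi'^2)\psi^2+96FH\psi\psi']$ is a total derivative, and $-8a^4\psi(\phi'\chi'+V_\phi\chi)$ is equivalent to $8a^4\phi'\chi\psi'$. We arrive at
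\begin{align}\label{L2}
a^{-4}L_2={}&a^{-2}\big[\chi\Box\chi-6F\psi\Box(\alpha+\psi)\big]+12Fu^2+(6Fu+2\phi'\chi)\sigma\nonumber\\
&-(\chi'-\phi'\alpha)^2+8\phi'\chi\psi'-2V_\phi\alpha\chi-V_{\phi\phi}\chi^2\nonumber\\
&-F'(4\psi+\epsilon-\alpha)(\epsilon'-\sigma)+\Phi\big[24Hu+6H\sigma+b(\epsilon'-\sigma)\big]-\frac{\Phi^2}{2f_{QQ}} .
\end{align}

We work with modes on which $\Box=s\neq0$, where $s$ is the squared Kaluza-Klein mass. For them $(E,B)\mapsto(\epsilon,\sigma)$ is invertible, and Lorentz covariance ensures that varying $L_2$ gives all the linearized equations. Introduce
\begin{equation}\label{J}
\Lambda=6Fu+2\phi'\chi,\qquad J=F'(4\psi+\epsilon-\alpha)-b\Phi,\qquad \hat s=s/a^2 .
\end{equation}
Variation of $\sigma$, $\epsilon$ and $\Phi$ gives, respectively,
\begin{align}
\Lambda+J+6H\Phi&=0,\label{e1}\\
(a^4J)'&=c\,(\epsilon'-\sigma),\label{e2}\\
\Phi/f_{QQ}&=24Hu+6H\sigma+b(\epsilon'-\sigma).\label{e3}
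\end{align}
With these, the equations of $\psi$, $\alpha$ and $\chi$ become
\begin{align}
&(a^4F\sigma)'+a^2Fs\,(\alpha+2\psi)=0,\label{e4}\\
&F'(\epsilon'-\sigma)=6F(\hat s\psi+H\sigma)-4HJ-2\phi'(\chi'-\phi'\alpha)+2\phi''\chi,\label{e5}\\
&a^{-4}[a^4(\chi'-\phi'\alpha)]'+\phi'(4\psi'+\sigma)-V_\phi\alpha+(\hat s-V_{\phi\phi})\chi=0 .\label{e6}
\end{align}

\section{Stability on the brane}\label{s3}

\subsection{The ghost}

Equations (\ref{e1})--(\ref{e3}) contain no derivative along the brane, and they can be solved without any integration. Put $\Sigma=\Lambda+F'(4\psi-\alpha)$. Since $b-6H=HG$, the first two give
\begin{equation}\label{aux}
\epsilon=\frac{HG\Phi-\Sigma}{F'},\qquad \sigma=\epsilon'+\frac{[a^4(\Lambda+6H\Phi)]'}{c}.
\end{equation}
Insert these in Eq.~(\ref{e3}) and use $1/f_{QQ}=24a^4HH'/c$. The terms in $\Phi'$ cancel, leaving
\begin{equation}\label{Delta}
\Delta\,\Phi=F'\Big[\Big(\frac{\Sigma}{F'}\Big)'-4u\Big]+\frac{G}{6a^4}(a^4\Lambda)',\qquad
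\Delta\equiv Hc\Big(\frac Gc\Big)'-4H' .
\end{equation}

Where $\Delta\neq0$, the fields $\Phi,\epsilon,\sigma$ are therefore uniquely fixed as linear combinations of $\psi,\alpha,\chi$ and their $y$-derivatives. They impose no constraint on those three fields, and they do not appear in the terms of Eq.~(\ref{L2}) that contain $\Box$. Eliminating them and setting $\Theta=\psi+\alpha/2$, we obtain the following.

\begin{result}\label{R1}
On any interval where $F'\Delta\neq0$, the scalar sector reduces exactly to three unconstrained fields with
\begin{equation}\label{red}
L_2=a^2\Big[-\partial_\mu\chi\,\partial^\mu\chi-\tfrac32F\,\partial_\mu\alpha\,\partial^\mu\alpha+6F\,\partial_\mu\Theta\,\partial^\mu\Theta\Big]-\mathcal U ,
\end{equation}
where $\mathcal U$ is quadratic in the fields and their $y$-derivatives only. The field $\Theta$ is a ghost, and the energy of the reduced system is unbounded below.
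\end{result}

For the last assertion, take initial data in which only $\partial_t\Theta$ is nonzero, with compact support and with $y$ inside the interval. Their energy is $-3\int a^2F(\partial_t\Theta)^2\,d^3x\,dy$.

The only escape is $\Delta\equiv0$, a linear first-order equation for $\gamma$. It selects a one-parameter family on each interval, which we call \emph{tuned}. An arbitrarily small, compactly supported change of a tuned $\gamma$ gives an exact solution with the same metric and kink, and with a ghost.

\subsection{Characteristic speeds}

Let $\tau=a^2(B-E')$, so that $\sigma=-\hat s\tau$, and define
\begin{gather}
\Psi=\psi-H\tau,\qquad \hat\chi=\chi-\phi'\tau,\qquad \Pi=\chi'-\phi'\alpha-\phi''\tau,\nonumber\\
X=\epsilon-J/F',\qquad \Xi=\phi'\Pi-\phi''\hat\chi .
\end{gather}
The Bardeen potential $\Psi$ is invariant under diffeomorphisms of the metric, so its growth cannot be a coordinate effect. Equation (\ref{e4}) now reads $\alpha=\tau'+\ell\tau-2\Psi$. The remaining equations, together with the definitions of $J$ and $\Pi$, are equivalent to
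\begin{align}
\Psi'&=-2H\Psi+2H\ell\tau-\frac{J+2\phi'\hat\chi}{6F}-\frac{H\Phi}{F},\nonumber\\
\tau'&=X-\frac{q\Phi}{F}+6\Psi+(4H-\ell)\tau,\nonumber\\
J'&=6F\hat s\Psi-8HJ-2\Xi,\qquad X'=-\hat s\tau+\frac{c'}{c}\frac{J}{F'},\label{sys}\\
\hat\chi'&=\Pi+\phi'(\ell\tau-2\Psi),\nonumber\\
\Pi'&=-4H\Pi-4\phi'\Psi'+V_\phi(\ell\tau-2\Psi)+(V_{\phi\phi}-\hat s)\hat\chi .\nonumber
\end{align}
Here $\Phi$ is algebraic. Equations (\ref{e1}), (\ref{e3}), (\ref{e5}) and the identity $1/f_{QQ}+24H^2/F=-24Hw/F'$ give
\begin{equation}\label{Phi}
\frac{H\Phi}{F}=-\frac{\ell}{4w}\Big[\hat s(q\Psi-H\tau)-\frac{d_0J}{6F}-\frac{q\Xi+4H\phi'\chi}{3F}\Big],\qquad d_0=4H(q+1).
\end{equation}

The highest powers of $s$ cancel in this system, so the speeds cannot be read off by freezing its coefficients. We remove the cancellation by trading $\tau$ and $X$ for
\begin{equation}
Y=q\Psi-H\tau,\qquad Z=-\frac{qJ}{6F}-HX .
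\end{equation}
Differentiation gives the exact equations
\begin{align}
Y'&=Z+(q'-2Hq-6H)\Psi+(2qH\ell+H\ell-H'-4H^2)\tau-\frac{q\phi'\hat\chi}{3F},\nonumber\\
Z'&=-\hat sY+\frac{d_2J}{6F}+\frac{H'}{H}Z+\frac{q\Xi}{3F}.
\end{align}
On substituting $\tau=(q\Psi-Y)/H$, the coefficient of $\Psi$ in $Y'$ becomes $d_1$. The two coefficients are
\begin{align}
d_1&=q'-6H(q+1)+2\ell q^2+\ell q-qH'/H,\nonumber\\
d_2&=-q'+\ell q+8Hq+qH'/H-6Hc'/(c\ell).
\end{align}

Set $s=\omega^2$ and $W=\big(\Psi,\ J/(6F\omega),\ \omega Y,\ Z,\ \omega\hat\chi,\ \Pi\big)^T$. The system takes the exact form
\begin{equation}\label{W}
W'=\big[\omega\mathcal A(y)+\mathcal B(y,\omega)\big]W,
\end{equation}
with $\mathcal B$ a polynomial in $1/\omega$ with smooth coefficients. The matrix $\mathcal A$ is block lower triangular, with diagonal blocks
\begin{equation}
\mathcal A_g=\begin{pmatrix}0&-1-\frac{\ell d_0}{4w}&\frac{\ell}{4wa^2}&0\\ a^{-2}&0&0&0\\ d_1&0&0&1\\ 0&d_2&-a^{-2}&0\end{pmatrix},\qquad
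\mathcal A_\chi=\begin{pmatrix}0&1\\-a^{-2}&0\end{pmatrix}.
\end{equation}
For an eigenvalue $\zeta$, put $r=-a^2\zeta^2$. This is the inverse squared phase speed along the extra dimension, in units of the speed of light. The block $\mathcal A_\chi$ gives $r=1$. For $\mathcal A_g$, the first three rows are solved by
\begin{equation}\label{vec}
W_1=a^2\zeta,\quad W_2=1,\quad \frac{W_3}{a^2}=d_0+\frac{4w}{\ell}(1-r),\quad W_4=\zeta W_3-d_1W_1 ,
\end{equation}
and the fourth row requires
\begin{equation}\label{P}
\mathcal P(r)\equiv4w(r-1)^2+\ell(d_1-d_0)\,r-\ell(d_2-d_0)=0 .
\end{equation}
Using $q=b/\ell$ and $c'/c=4H+\ell+\ell'/\ell$, we have
\begin{align*}
\ell(d_1-d_0)&=b'-b(\ell'/\ell+H'/H)+2b^2+\ell b-10H(b+\ell),\\
\ell(d_2-d_0)&=-b'+b(\ell'/\ell+H'/H)+\ell b+4Hb-10H\ell-24H^2-6H\ell'/\ell .
\end{align*}
Three values of the polynomial follow:
\begin{align}
\mathcal P(0)&=\Delta,\label{P0}\\
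\mathcal P(1)&=2H\big[G'+(G+3)(\gamma-\ell'/\ell)\big],\label{P1}\\
\mathcal P(-1)&=16w+16H^2+12H\ell+6H\ell'/\ell-2\gamma(\gamma+5H+\ell).\label{Pm}
\end{align}
Equation (\ref{P0}) recovers, by a separate route, the function found in Eq.~(\ref{Delta}).

The same data confirm that the ghost is a propagating wave. For real $\omega>0$, the time-averaged energy flux along $y$ is a positive multiple of the conserved Wronskian of $L_2$,
\[
\mathcal J=-a^4\,{\rm Im}\big[\bar\psi(6F\sigma-4J)-\bar\epsilon J-2\bar\chi(\chi'-\phi'\alpha)\big].
\]
In terms of $W$,
\[
\mathcal J=-\frac{6Fa^4\omega}{H}\,{\rm Im}\big[\bar W_1(W_3/a^2-d_0W_2)+\bar W_4W_2\big]+O(|W|^2).
\]
For a positive root and the right-moving wave $\zeta=i\sqrt r/a$, Eq.~(\ref{vec}) turns the leading term into $-6Fa^5\omega\sqrt r\,\mathcal P'(r)/(H\ell)$, where $\mathcal P'=d\mathcal P/dr$. This derivative has opposite signs at two distinct roots. When both roots are positive, exactly one of the two waves thus carries negative energy.

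\subsection{Growing modes}

Suppose now that $\mathcal P$ has a root $r\notin[0,\infty)$ at a point $y_0$. We construct exact growing solutions, following Hadamard's example \cite{Had} and the standard fixed-point argument for exponential dichotomies \cite{Coppel}.

Since $r\neq0,1$, the vector (\ref{vec}) extends to an eigenvector $W_*$ of $\mathcal A(y_0)$ whose first component is nonzero. Since $\sqrt r$ is not real, there is a unit complex number $\vartheta$ with ${\rm Im}\,\vartheta>0$ and $\vartheta\zeta$ purely imaginary. Put $\omega=|\omega|\vartheta$, $\varsigma=|\omega|(y-y_0)$ and $\mathcal M=\vartheta\mathcal A(y_0)$. For $|y-y_0|\leq\delta$, Eq.~(\ref{W}) becomes
\[
dW/d\varsigma=(\mathcal M+\mathcal E)W,\qquad |\mathcal E|\leq{\rm const}\,(\delta+|\omega|^{-1}).
\]
We set $\mathcal E=0$ outside this range.

Let $\mathsf p_-,\mathsf p_0,\mathsf p_+$ be the spectral projections of $\mathcal M$ for eigenvalues with negative, zero and positive real part. Fix $\kappa>0$ below the moduli of all nonzero real parts. The operator
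\[
(\mathcal Gv)(\varsigma)=\Big(\mathsf p_0\!\int_0^\varsigma+\,\mathsf p_-\!\int_{-\infty}^\varsigma-\,\mathsf p_+\!\int_\varsigma^\infty\Big)e^{\mathcal M(\varsigma-\varsigma')}v(\varsigma')\,d\varsigma'
\]
is a right inverse of $d/d\varsigma-\mathcal M$. It is bounded in the norm $\sup e^{-\kappa|\varsigma|}|v(\varsigma)|$, because $e^{\mathcal M\varsigma}\mathsf p_0$ grows at most polynomially and the other two kernels decay at a rate larger than $\kappa$.

The function $e^{\mathcal M\varsigma}W_*$ is bounded. For small $\delta$ and all large $|\omega|$, a Neumann series therefore solves $W=e^{\mathcal M\varsigma}W_*+\mathcal G\mathcal EW$, with a correction of norm $O(\delta+|\omega|^{-1})$. This solution obeys
\begin{equation}\label{est}
|W(y)|\leq{\rm const}\;e^{\kappa|\omega||y-y_0|},\qquad |\Psi(y_0)|\geq\tfrac12|W_{*1}| .
\end{equation}

Multiplying by $e^{-i\omega t}$ gives an exact solution of the linearized equations. The metric perturbations, $\chi$ and all their derivatives are bounded by powers of $|\omega|$ times $|We^{-i\omega t}|$, by Eq.~(\ref{W}). Given any speed $v_0>0$, choose $\kappa$ so small that $\kappa v_0<{\rm Im}\,\vartheta$. For $0<t_*\leq\delta/v_0$, rescale the solution by $\exp[-\frac12|\omega|t_*(\kappa v_0+{\rm Im}\,\vartheta)]$. As $|\omega|\to\infty$, its data on $|y-y_0|\leq v_0t_*$ decay exponentially, while $\Psi(t_*,y_0)$ grows exponentially. Taking real or imaginary parts proves the following.

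\begin{result}\label{R2}
Let $F'(y_0)\neq0$, and let $\mathcal P$ have a negative or non-real root at $y_0$. For every $v_0>0$ and every sufficiently small $t_*>0$, there is a sequence of smooth solutions of the linearized equations near $y=y_0$ with two properties. Their data at $t=0$ tend to zero with all derivatives on $|y-y_0|\leq v_0t_*$, and $|\Psi(t_*,y_0)|\to\infty$.
\end{result}

We call the brane \emph{ill posed at $y_0$} in this case. No finite propagation speed and no finite loss of derivatives make the solution depend continuously on its local data.

\subsection{The brane core}

Any brane whose warp factor has a maximum has a point, say $y=0$, where $H=0$. There $Q=F'=0$ and $w_0\equiv w(0)=-H'(0)>0$. Suppose that
\begin{equation}\label{f}
f=f(0)+F_0Q+kQ^n+O(Q^{n+1}),\qquad k\neq0,\quad n\geq2,
\end{equation}
as holds for every nonlinear analytic $f$. Then $\ell$ and $c$ have zeros of order exactly $2n-3$ at the core. Consequently
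\begin{equation}
H\ell'/\ell\to-(2n-3)w_0,\qquad Hc'/c\to-(2n-3)w_0\qquad(y\to0).
\end{equation}

For $\gamma=0$ we have $G=-2$, so $\Delta\to(10-4n)w_0\neq0$ and $\mathcal P(1)\to(4n-6)w_0$. These values and the leading coefficient $4w$ fix the polynomial:
\begin{equation}\label{core}
\frac{\mathcal P(r)}{4w}\longrightarrow r^2+(2n-5)\Big(r-\frac12\Big).
\end{equation}
The roots are $r=(1\pm i)/2$ for $n=2$. For $n\geq3$ their product is negative.

For arbitrary $\gamma$, Eq.~(\ref{Pm}) gives
\begin{equation}
\mathcal P(-1)\longrightarrow(34-12n)w_0-2\gamma(0)^2 .
\end{equation}
This is negative for $n\geq3$, so there is a root below $-1$. Finally, for $\gamma=-H$ we have $G=-3$ and $\Delta\to(13-6n)w_0\neq0$. Results~\ref{R1} and \ref{R2} now give our main conclusion.

\begin{result}\label{R3}
Consider any thick brane with $f_Q>0$, $\phi'\neq0$ and $H(0)=0$, in a theory of the form (\ref{f}). At all sufficiently small $y\neq0$:
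\begin{enumerate}
\item[(i)] for $\gamma=0$, the brane has a ghost and is ill posed;
\item[(ii)] for $n\geq3$, it is ill posed whatever the function $\gamma$;
\item[(iii)] for $\gamma=-H$, it has a ghost.
\end{enumerate}
\end{result}

The limit (\ref{core}) is independent of $k$, of the potential and of the warp factor. In the coincident gauge, an analytic $f$ must therefore be affine for the brane to be stable. The affine case is Einstein gravity, where stability is known \cite{DFGK,KKS}. In particular, the tensor-stable $n=2$ solution of Ref.~\cite{FZX} is unstable in the scalar sector.

\subsection{The models $f_1$ and $f_2$}

Reference \cite{MD} uses $A=-p\ln\cosh(\lambda y)$, with $p=\lambda=1$ and positive couplings. Write $T=\tanh y$ and $x=1-T^2$, so that $H=-T$, $H'=-x$ and $c=24f_{QQ}Tx^3$.

For $f_1$ with $\gamma=0$, the unstable layer is explicit. One finds $\Delta=(10-4n)x+12T^2$. For $n\geq3$ there is thus a negative root throughout
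\begin{equation}\label{layer}
0<\sinh^2y<\frac{2n-5}{6},
\end{equation}
for every $k$. For $n=2$, put $m=48kT^2/(1+24kT^2)$. Then
\[
\mathcal P/x=4(1+m)r^2-(4+16\sinh^2y+6m)r+2+12\sinh^2y,
\]
and the roots are non-real exactly when
\begin{equation}
64\sinh^4y-16\sinh^2y+9m^2+4m<4 .
\end{equation}
As $k\to0$, this layer tends to $\sinh^2y<(1+\sqrt5)/8$. It keeps a finite width however small the deviation from STEGR.

We next ask whether another connection could rescue these models. By Results~\ref{R1} and \ref{R3}, only $n=2$ with $\Delta\equiv0$ on $y>0$ remains, a case that includes $f_2$. The tuning condition is $(G/c)'=4x/(Tc)$. As $y\to\infty$ we have $c\sim{\rm const}\,x^3$ and $c'/c\to-6$. Every solution therefore satisfies $G=x+o(x)$ and $G'=-2x+o(x)$.

Let $u_1=24f_{QQ}/f_Q$ and $u_2=24f_{QQQ}/f_{QQ}$, both evaluated at $Q=12$. Then
\[
w=(1+u_1)x+o(x),\qquad \gamma-\ell'/\ell=(u_1-u_2-2)x+o(x),
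\]
and Eq.~(\ref{P1}) gives $\mathcal P(1)=(16-6u_1+6u_2)x+o(x)$. One root of $\mathcal P$ is zero, and the other is
\begin{equation}
r=1-\frac{\mathcal P(1)}{4w}\longrightarrow\frac{5u_1-3u_2-6}{2(1+u_1)} .
\end{equation}
Every tuned connection is thus ill posed at large $y$ if
\begin{equation}\label{tuned}
\frac{20f_{QQ}}{f_Q}<1+\frac{12f_{QQQ}}{f_{QQ}}\qquad\text{at }Q=12 .
\end{equation}

For $f_1$ with $n=2$, this means $k<1/16$. For $f_2$ it reads
\[
\frac{20(2k_1+72k_2)}{1+24k_1+432k_2}<1+\frac{72k_2}{2k_1+72k_2}.
\]
At $(k_1,k_2)=(0.001,0.002)$ the two sides are about $1.55$ and $1.99$. At $k_2=0.001$, the left side increases with $k_1$ and the right side decreases, and at $k_1=0.05$ they are still about $1.31$ and $1.42$. This covers all the DCE minima reported in Ref.~\cite{MD}.

\begin{result}\label{R4}
Let $p=\lambda=1$. The following branes are ill posed for $\gamma=0$, and have a ghost or are ill posed for every smooth $\gamma$:
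\begin{enumerate}
\item[(i)] $f_1$ with $n=2$ and $0<k<1/16$, including the DCE minimum $k\approx0.05$;
\item[(ii)] $f_1$ with $n\geq3$ and $k>0$, including the minimum $k\approx0.004$ for $n=3$;
\item[(iii)] $f_2$ with $k_2=0.001$ and $0<k_1\leq0.05$;
\item[(iv)] $f_2$ with $k_1=0.001$ and $k_2=0.002$.
\end{enumerate}
\end{result}

\section{Fermion localization and information entropy}\label{s4}

We finally consider a test fermion with Yukawa coupling $\xi\phi\overline\Psi_{\!f}\Psi_{\!f}$, $\xi>0$, on the background $A=-p\ln\cosh(\lambda y)$. By Eqs.~(\ref{bg}), the odd kink obeys
\begin{equation}
\phi'=\sqrt{-3H'(f_Q+2Qf_{QQ})} .
\end{equation}
We assume that $f_Q+2Qf_{QQ}>0$ on $0\le Q\le12p^2\lambda^2$, so $\phi$ approaches $\pm\phi_\infty$ exponentially. In the coordinate $dz=e^{-A}dy$, the left-handed massless mode has density \cite{MD}
\begin{equation}
\rho(z)=\frac{e^{-\Omega}}{\mathcal Z},\qquad \Omega=2\xi\int_0^y\phi\,dy,\qquad \mathcal Z=\int e^{-\Omega-A}dy .
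\end{equation}
The last integrand behaves as $e^{(p\lambda-2\xi\phi_\infty)|y|}$. The mode is therefore localized exactly when $2\xi\phi_\infty>p\lambda$, the familiar threshold for walls in anti-de Sitter space \cite{MPT}.

Let $k$ be the coefficient of any monomial $Q^j$ in $f$, with $j\geq1$. The warp factor, and hence $z(y)$, does not depend on $k$. For $y\neq0$,
\[
\partial_k\phi'=-\frac{3j(2j-1)H'Q^{j-1}}{2\phi'}>0 .
\]
Both $\Omega$ and $\partial_k\Omega$ are thus even and strictly increasing in $|z|$. They are $O(|y|)$, so above the threshold we may differentiate under the integral. The Shannon entropy $S_z=-\int\rho\ln\rho\,dz=\langle\Omega\rangle+\ln\mathcal Z$ then satisfies
\begin{equation}
\frac{dS_z}{dk}=-\frac12\iint\rho(z)\rho(\tilde z)\big[\Omega(z)-\Omega(\tilde z)\big]\big[\partial_k\Omega(z)-\partial_k\Omega(\tilde z)\big]dz\,d\tilde z<0 .
\end{equation}
Likewise, the $k$-derivative of the probability of a layer $|y|<y_*$ is minus the covariance of its indicator function with $\partial_k\Omega$. The indicator decreases with $|z|$, so this derivative is positive.

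\begin{result}
Wherever the massless fermion is localized, $S_z$ decreases strictly with each coupling of $f_1$ or $f_2$, for all $n,p,\lambda,\xi$. The probability of finding the fermion in any fixed layer around the core increases strictly.
\end{result}

This proves the trend of $S_z$ tabulated in Ref.~\cite{MD} and shows that $S_z$ has no extremum at the DCE minima. For $n\geq3$, a larger $k$ places more of the fermion inside the unstable layer (\ref{layer}).

\section{Final remarks}\label{s5}

We derived the scalar perturbation equations of $f(Q)$ thick branes for arbitrary $f$, warp factor and connection function $\gamma$. The reduced action has a ghost unless $\gamma$ is tuned. In the coincident gauge, every nonlinear analytic theory is also ill posed next to the core, with the universal limiting speeds of Eq.~(\ref{core}). The DCE minima of Ref.~\cite{MD} remain pathological for every $\gamma$, so they do not mark stable branes. The DCE and the Shannon entropy describe the background profiles, and neither depends on $\gamma$, although the characteristic speeds do.

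Our statements are linear, and the growing solutions are local in the extra dimension. We have not treated the connections with $\gamma_1\neq0$ or $\gamma_2\neq0$, which break reflection symmetry. Within the family (\ref{conn}), one case is left open for theories of the form (\ref{f}): $n=2$ with a tuned connection for which the second root of $\mathcal P$ is nowhere negative. Such a background has ghostly solutions arbitrarily close to it, but we do not decide its own linear stability. The method of Section~\ref{s3} should also apply to branes in $f(Q,\mathcal T)$ and $f(Q,B)$ gravity.

\end{document}
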